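\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dom}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\Res}{\operatorname{Res}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The stochastic SKT system at the Stratonovich threshold]{The stochastic Shigesada--Kawasaki--Teramoto system: global solutions at the Stratonovich threshold and nonexistence below it}
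\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 35R60, 35K51, 35Q92}
\keywords{Cross-diffusion, conservative noise, martingale solutions, renormalized solutions, entropy method}

\begin{abstract}
We consider the $n$-species Shigesada--Kawasaki--Teramoto system with conservative square-root noise of intensity $N^{-1/2}$ and an It\^o--Stratonovich correction of weight $\lambda$. Huber constructed global martingale solutions for $\lambda>\frac12$ and left the range $\lambda\le\frac12$ open. We construct global nonnegative solutions of the Stratonovich equation, $\lambda=\frac12$, for large $N$. The result covers two species, and any number of species with positive cross-diffusion coefficients. The solutions satisfy the weak formulation, with the singular flux taken as a principal value, and a renormalized formulation without defect measure. For every $\lambda<\frac12$ and every $N$, we find continuous initial data that admit no solution in Huber's sense on any time interval. For $\lambda>\frac12$, we replace the known smallness conditions by a single weaker one, which does not degenerate as $\lambda\downarrow\frac12$.
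\end{abstract}

\maketitle

\section{Introduction}

The model of Shigesada, Kawasaki and Teramoto (SKT) \cite{SKT} describes populations that diffuse faster where they are crowded. For $n$ species in a bounded domain $\dom\subset\R^d$ it reads $\pa_tu_i=\Delta P_i(u)$, where
\[
P_i(u)=u_ip_i(u),\qquad p_i(u)=a_{i0}+\sum_{j=1}^na_{ij}u_j .
\]
To account for a finite population size $N$, Huber \cite{Hub25} proposed the stochastic system
\begin{equation}\label{eq:skt}
\begin{aligned}
\mathrm du_i&=\Delta P_i(u)\dd t+\frac1{\sqrt N}\sum_{l,k}\pa_l\big(\sigma_i(u)e^{il}_k\big)\dd W^{il}_k+\frac\lambda N\mathcal T(u)_i\dd t,\\
\mathcal T(u)_i&=\sum_{l,k}\pa_l\Big(\pa_{u_i}\sigma_i(u)\,e^{il}_k\,\pa_l\big(\sigma_i(u)e^{il}_k\big)\Big),\qquad \sigma_i=\sqrt{P_i},
\end{aligned}
\end{equation}
with no-flux boundary conditions and $u(0)=u^0$. Here $\pa_l=\pa_{x_l}$, the $W^{il}_k$ are independent Brownian motions, and the functions $e^{il}_k$ determine the spatial correlation of the noise. The choice $\lambda=0$ is the It\^o equation, and $\lambda=\frac12$ is the Stratonovich equation. The form of the noise is suggested by the Gaussian fluctuations of a moderately interacting particle system \cite{Hub26}.

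Under detailed balance, the deterministic system dissipates a weighted Boltzmann entropy \cite{CDJ}. Combining this with the regularization of \cite{BHJ}, Huber proved that \eqref{eq:skt} has global martingale solutions if $\lambda>\frac12$ and $N$ is large, of order at least $(2\lambda-1)^{-1}$. He also showed that, in general, the Boltzmann entropy estimate cannot be closed for $\lambda\le\frac12$, and asked whether solutions exist in that range.

More is known for scalar equations. The Stratonovich Dean--Kawasaki equation with correlated noise is well posed in a class of kinetic solutions, by work of Fehrman and Gess \cite{FG} for stationary noise and of Fehrman \cite{Feh} for non-stationary noise. It is pointed out in \cite{Feh} that for $\lambda<\frac12$ the scalar equation is formally backward parabolic at low densities. The It\^o equation can be solved after regularizing the square root \cite{DKP}. The nonexistence theorem of \cite{KLR} concerns space-time white noise and has a different mechanism.

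We show that the existence threshold for \eqref{eq:skt} is $\lambda=\frac12$ and that it is attained.
\begin{itemize}
\item For $\lambda>\frac12$, solutions exist whenever $\lambda/N$ is below an explicit constant.
\item For $\lambda=\frac12$, solutions exist for large $N$, provided that the relation $a_{ij}>0$ between species is transitive. This is automatic for $n\le2$, and it holds if all $a_{ij}$ are positive.
\item For $\lambda<\frac12$, existence fails for every $N$, even locally in time.
\end{itemize}
The precise statements are Theorems \ref{thm:ex} and \ref{thm:non}.

There are three difficulties at $\lambda=\frac12$. The first is the term $\na\log u_i\cdot\na u_j$ in the production of the Boltzmann entropy, which is the obstruction found in \cite{Hub25}. We use instead the shifted entropy $\sum_i\pi_i(u_i+u_*)\log(u_i+u_*)$. For a suitable fixed $u_*>0$ it is still dissipated by the SKT operator, and its production is not singular.

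The second difficulty is that the flux in $\mathcal T(u)_i$ contains $\na\log P_i$, for which we have no integrable bound. We therefore cut the equation off at a level $\delta$ and must show that the source created by the cutoff vanishes as $\delta\to0$. A cutoff in $u_i$ reproduces the term $\na\log u_i\cdot\na u_j$. We use a cutoff that approximately follows the level sets of $P_i$, for which this term cancels. This is similar in spirit to the adapted entropies for conservation laws with discontinuous flux \cite{AP}. The cancellation has to be given up where a second species is close to vacuum, and the resulting error is absorbed by an inequality that couples all levels $\delta$.

The third difficulty comes from the non-stationarity of the noise, which the boundary condition forces on us. It leaves a term supported on the boundary of the vacuum set. In the scalar case, Fehrman \cite{Feh} removes this term by proving that $\log u$ is integrable. We show instead that $\one_{\{u_i>0\}}$ solves a degenerate elliptic equation, and then use a commutator estimate in the manner of \cite{DL}. The final passage from an approximate to an exact renormalized equation follows the strategy of Fischer \cite{Fis}, which was applied to deterministic SKT systems in \cite{CJ}.

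Section \ref{sec:main} states the results, and Section \ref{sec:tools} provides a chain rule and a compactness criterion. Section \ref{sec:approx} treats $\lambda>\frac12$, Section \ref{sec:unif} the limit $\lambda\downarrow\frac12$, and Section \ref{sec:non} the case $\lambda<\frac12$. Section \ref{sec:out} lists what remains open. Two deterministic lemmas are proved in the appendix.

\section{Notation and main results}\label{sec:main}

\subsection{Notation}
Fix $T>0$. We write $\int$ and $\iint$ for integrals over $\dom$ and $Q_T=\dom\times(0,T)$, and $A\simeq B$ if $cB\le A\le CB$. From now on \emph{the factor $N^{-1/2}$ is absorbed into $e^{il}_k$}. We set
\[
F_{il}=\sum_k(e^{il}_k)^2,\quad F'_{il}=\pa_lF_{il},\quad K_{il}=\sum_k(\pa_le^{il}_k)^2,\quad
\eps=\max_{i,l}\|F_{il}\|_{L^\infty},\quad\gamma=2\lambda-1 .
\]
Thus $\eps$ is a constant multiple of $1/N$, and $|F'_{il}|^2\le4F_{il}K_{il}$. Let $\vartheta_i=\pa_{u_i}P_i=p_i+a_{ii}u_i\in[p_i,2p_i]$. For a fixed direction $l$ we abbreviate
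\[
X_i=\pa_lu_i,\qquad Y_i=\sum_{j\ne i}a_{ij}X_j,\qquad Z_i=\pa_lP_i=\vartheta_iX_i+u_iY_i ,
\]
and we drop the indices of $F,F',K$ when they are clear. Quotients with denominator $u_i$ or $P_i$ are set to zero on $\{u_i=0\}$. Equation \eqref{eq:skt} becomes $\mathrm du_i=\operatorname{div}J_i\dd t+\sum_{l,k}f_{ilk}\dd W^{il}_k$, with
\[
J_{il}=Z_i+\frac{\lambda\vartheta_i}4\Big(F_{il}\frac{Z_i}{P_i}+F'_{il}\one_{\{u_i>0\}}\Big),\qquad f_{ilk}=\pa_l(\sigma_ie^{il}_k).
\]
For a function $S(u)$ with partial derivatives $S_j$, $S_{jm}$, It\^o's formula formally gives
\begin{equation}\label{eq:ito}
\begin{aligned}
\int\phi S(u(t))=\int\phi S(u^0)&+\int_0^t\!\!\int\Big(\phi\,\cQ_S-\sum_jS_j(u)J_j\cdot\na\phi\Big)\dd s\\
&+\sum_{j,l,k}\int_0^t\!\!\int\phi S_j(u)f_{jlk}\dd W^{jl}_k,
\end{aligned}
\end{equation}
where $\cQ_S=\sum_{j,l}\big(-J_{jl}\,\pa_lS_j(u)+\frac12S_{jj}(u)\sum_kf_{jlk}^2\big)$. The $(j,l)$ summand of $\cQ_S$ vanishes on $\{u_j=0\}$, and elsewhere it equals
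\begin{equation}\label{eq:Q}
-Z_j\pa_lS_j+\frac{FZ_j}{8P_j}\big(S_{jj}Z_j-2\lambda\vartheta_j\pa_lS_j\big)+\frac{F'}4\big(S_{jj}Z_j-\lambda\vartheta_j\pa_lS_j\big)+\frac12S_{jj}P_jK .
\end{equation}
For the Boltzmann entropy, this computation is in \cite{Hub25}.

A function $S\in C_c^\infty([0,\infty)^n)$ is \emph{admissible} if there is $\delta_S>0$ such that $S_j=0$ on $\{u_j\le\delta_S\}$ for every $j$. A \emph{cutoff} is a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. We associate with it the function $\Phi(r)=\int_r^\infty(1-\zeta(s))\dd s$.

\subsection{Assumptions}
\begin{enumerate}[label=(A\arabic*)]
\item $\dom\subset\R^d$ is a bounded Lipschitz domain with outer normal $\nu$.
\item The random initial datum satisfies $u^0\ge0$ and $\E\big[\int|u^0|\log(2+|u^0|)+\|u^0\|_{L^1}^2\big]<\infty$.
\item $a_{ij}\ge0$, $a_{i0}>0$, $a_{ii}>0$, and $\pi_ia_{ij}=\pi_ja_{ji}$ for some $\pi_1,\dots,\pi_n>0$.
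\item $e^{il}_k\in C^1(\overline\dom)$, $\sum_k(\|e^{il}_k\|_{L^\infty}^2+\|\pa_le^{il}_k\|_{L^\infty}^2)<\infty$, and $e^{il}_k\nu_l=0$ a.e.\ on $\pa\dom$. Moreover, $\sqrt{F_{il}}\in W^{1,\infty}(\dom)$ and $F'_{il}\in H^1(\dom)$.
\end{enumerate}
The next assumption is used only for $\lambda=\frac12$.
\begin{enumerate}[label=(A\arabic*),start=5]
\item For $i,j,m\in\{1,\dots,n\}$, if $a_{ij}>0$ and $a_{jm}>0$, then $a_{im}>0$.
\end{enumerate}
With $\bar a_i=\sum_{m=1}^na_{im}$, we define
\begin{equation}\label{eq:mu}
\mu=\min_j\ 2a_{jj}\Big(\sum_{i=1}^n\frac{a_{ji}\bar a_i}{a_{i0}}\Big)^{-1}.
\end{equation}

\begin{remark}[Comparison of hypotheses]
The hypotheses of \cite{Hub25} imply (A1)--(A4) and $\lambda\eps<\mu$. Indeed, one of the four smallness conditions imposed there bounds a quantity larger than $\frac12\lambda\eps\,\pi_j\sum_ia_{ji}\bar a_i/a_{i0}$ by $\pi_ja_{jj}$.

The last two conditions in (A4) follow from the assumption in \cite{Hub25} that the modes are orthonormal in a space embedded in $H^s$, $s>d+1$. Under it, $(c_k)\mapsto\sum_kc_ke^{il}_k$ is bounded from $\ell^2$ to $C^1\cap H^2$. Hence $\sum_k|\na e^{il}_k|^2$ is bounded and $\sqrt{F_{il}}\in W^{1,\infty}$. For $d\ge2$ the map is bounded into $C^2$, so $F_{il}\in W^{2,\infty}$. For $d=1$, the kernel $\sum_ke_k(x)e_k''(y)$ and its $x$-derivative lie in $L^2(\dom^2)$. Its restriction to the diagonal is then in $L^2$, so $F\in H^2$.
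\end{remark}

\subsection{Main results}

\begin{definition}\label{def:sol}
A \emph{renormalized martingale solution} of \eqref{eq:skt} consists of a stochastic basis, independent Brownian motions $W^{il}_k$ on it, and an adapted process $u\ge0$. The paths of $u$ are weakly continuous in $L^1(\dom)$, and $u(0)$, again denoted by $u^0$, has the prescribed law. In addition:
\begin{enumerate}[label=(\roman*)]
\item $\E\|u\|^2_{L^2(0,T;H^1)}<\infty$, and
\[
\cE(\delta):=\sum_i\E\iint\frac{\delta\,|\na P_i|^2}{(\delta+P_i)^2}\longrightarrow0\qquad\text{as }\delta\to0 .
\]
\item For every $i$, every $\phi\in W^{1,\infty}(\dom)$ and every cutoff $\zeta$,
\[
\int\phi\,(u_i(t)-u_i^0)=-\lim_{\delta\to0}\int_0^t\!\!\int\zeta\Big(\frac{P_i}\delta\Big)J_i\cdot\na\phi\dd s-\sum_{l,k}\int_0^t\!\!\int\sigma_ie^{il}_k\pa_l\phi\dd W^{il}_k,
\]
where the limit and the equality hold in $L^1(\Omega\times(0,T))$.
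\item For every admissible $S$ and every $\phi\in W^{1,\infty}(\dom)$, identity \eqref{eq:ito} holds a.e.\ in $\Omega\times(0,T)$.
\end{enumerate}
\end{definition}

If $J_i$ is integrable, (ii) is the usual weak formulation. Condition (iii) corresponds to the kinetic formulation of \cite{FG}, with no defect beyond the parabolic dissipation.

A \emph{martingale solution in the sense of \cite{Hub25}} is an adapted process $u\ge0$ that is continuous in a negative Sobolev space and lies in $L^2(0,T;H^1)$ a.s. It comes with adapted fields $\mathcal G_{il}$, a.s.\ in $L^2(Q_T)$, which vanish on $\{F_{il}=0\}$ and satisfy $u_i\mathcal G_{il}=\sqrt{F_{il}}\,\pa_lu_i$. The usual weak formulation is required to hold, for smooth test functions with zero normal derivative, with the flux
\begin{equation}\label{eq:hflux}
Z_i+\frac{\lambda\vartheta_i}4\big(\sqrt{F_{il}}\,\mathcal G_{il}+F_{il}\pa_l\log p_i+F'_{il}\big).
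\end{equation}
This flux equals $J_{il}$ on $\{u_i>0\}$. On $\{u_i=0\}$ it is not determined by $u$.

\begin{theorem}[Existence for $\lambda\ge\frac12$]\label{thm:ex}
Assume {\rm(A1)--(A4)}.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\lambda>\frac12$ and $\lambda\eps\le\mu$, then \eqref{eq:skt} has a renormalized martingale solution with $J_i\in L^1(\Omega\times Q_T)$. It is also a martingale solution in the sense of \cite{Hub25}.
\item Assume also {\rm(A5)}. There is $\eps_0>0$, depending only on $d$ and the coefficients $a_{ij}$, such that for $\eps\le\eps_0$ equation \eqref{eq:skt} with $\lambda=\frac12$ has a renormalized martingale solution.
\end{enumerate}
In both cases, if $F_{il}>0$ in $\dom$ for all $l$, then $u_i>0$ a.e.\ in $Q_T$, almost surely on the event $\{u_i^0\not\equiv0\}$.
\end{theorem}

\begin{theorem}[Nonexistence for $\lambda<\frac12$]\label{thm:non}
Assume {\rm(A1), (A3), (A4)}, let $0\le\lambda<\frac12$, and let $N$ be arbitrary. Suppose that $F_{11},\dots,F_{1d}$ are all positive at some point of $\dom$. Then there are $b>0$ and a dense $G_\delta$ set $\mathcal U\subset C(\overline\dom;[b,2b])$ with the following property. If $u^0=(u_1^0,0,\dots,0)$ with $u^0_1\in\mathcal U$, then for every $T>0$:
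\begin{enumerate}[label=\rm(\alph*)]
\item there is no martingale solution in the sense of \cite{Hub25};
\item if $F_{1l}\simeq F_{11}$ in $\dom$ for all $l$, in particular if $d=1$, there is no renormalized martingale solution.
\end{enumerate}
\end{theorem}

\section{Chain rule and compactness}\label{sec:tools}

Even for $\lambda>\frac12$, we only know that $J_i/(1+|u|)$ is square integrable. To justify \eqref{eq:ito}, we approximate $\int\phi S(u)$ by functions of finitely many averages of $u$. We write $\|f\|_z^2=\int|f|^2/(1+|z|)$.

\begin{lemma}\label{lem:disc}
Let $S\in C_c^\infty([0,\infty)^n)$ and $\phi\in W^{1,\infty}(\dom)$. For $0<\eta\le1$ there is a smooth function $\cS_\eta(z)$ of finitely many integrals $\int\chi_\alpha z$, with Lipschitz weights $\chi_\alpha$, such that the following holds for $z\ge0$ as $\eta\to0$. Here $\psi_\eta=D\cS_\eta(z)$, and $C$ is independent of $z$ and $\eta$.
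\begin{enumerate}[label=\rm(\alph*)]
\item If $z\in L^1$, then $\cS_\eta(z)\to\int\phi S(z)$, $|\psi_\eta|\le C$, and $\psi_\eta\to\phi S'(z)$ in measure.
\item If $z\in L^1$ and $\|f\|_z,\|g\|_z<\infty$, then $|D^2\cS_\eta(z)[f,g]|\le C\|f\|_z\|g\|_z$ and $D^2\cS_\eta(z)[f,g]\to\int\phi S''(z)[f,g]$.
\item If $z\in H^1$, then $\|(1+|z|)\na\psi_\eta\|_{L^2}\le C(1+\|z\|_{H^1})$, and $(1+|z|)\na\psi_\eta$ converges weakly in $L^2$ to $(1+|z|)\na(\phi S'(z))$.
\end{enumerate}
Only the values of $z$ within distance $2\eta$ of $\operatorname{supp}\phi$ enter $\cS_\eta(z)$.
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{corollary}[Chain rule]\label{cor:chain}
Let $u\ge0$ be adapted and a.s.\ in $L^\infty(0,T;L^1)\cap L^2(0,T;H^1)$. Suppose that $u$ solves $\mathrm du_i=\operatorname{div}\widetilde J_i\dd t+\sum_{l,k}f_{ilk}\dd W^{il}_k$ weakly, with no-flux conditions, where $\widetilde J_i/(1+|u|)$ and $\na\sigma_i$ are in $L^2(Q_T)$ a.s. Then \eqref{eq:ito} holds for a.e.\ $t$, with $\widetilde J$ in place of $J$ throughout, in two cases:
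\begin{enumerate}[label=\rm(\alph*)]
\item $S\in C_c^\infty([0,\infty)^n)$;
\item $S$ is smooth, $S$ and $S'$ are bounded, and $\cQ_S\in L^1(Q_T)$ a.s.
\end{enumerate}
For $\phi$ compactly supported in a ball, the hypotheses are needed only in that ball.
\end{corollary}

\begin{proof}
For (a), apply the finite-dimensional It\^o formula to $\cS_\eta(u)$ and let $\eta\to0$. Lemma \ref{lem:disc} gives the convergence of all integrands for a.e.\ time, together with integrable majorants.

For (b), apply (a) to $S\xi_R$, where $\xi_R=1-\zeta(\sum_ju_j/R)$. We have
\[
|\cQ_{S\xi_R}-\xi_R\cQ_S|\le\frac CR\one_{\{R\le\sum_ju_j\le2R\}}\Big(|\widetilde J||\na u|+\sum_{j,l,k}f_{jlk}^2\Big),
\]
which tends to zero in $L^1(Q_T)$ as $R\to\infty$. The other terms converge by dominated convergence.
\end{proof}

For $m\ge1$, the admissible functions $S^{i,m}(u)=u_i\zeta(mu_i)\prod_j(1-\zeta(u_j/m))$ satisfy
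\begin{equation}\label{eq:Sm}
|S^{i,m}(u)-u_i|\le\frac2m+u_i\one_{\{|u|\ge m\}}\le\frac{2+|u|^2}m .
\end{equation}
Let $H^*(u)=\operatorname{ess\,sup}_t\int|u|\log(2+|u|)$. This functional is lower semicontinuous on $L^2(Q_T)$.

\begin{remark}[Continuity in time]\label{rem:cont}
Suppose that $H^*(u)<\infty$ a.s.\ and that Definition \ref{def:sol}(iii) holds. By \eqref{eq:Sm}, $\int\phi u_i$ is then an essentially uniform limit of continuous processes, whose initial values converge to $\int\phi u_i^0$. By the Dunford--Pettis theorem, $u$ has a version that is weakly continuous in $L^1$ and starts from $u^0$. It therefore suffices to prove all identities for a.e.\ $t$.
\end{remark}

\begin{lemma}[Tightness]\label{lem:tight}
Let $(u^M)$ be bounded in $L^2(\Omega;L^2(0,T;H^1))$, with $H^*(u^M)$ bounded in probability. Suppose that for each $i$, each polynomial $\phi$ and each $\epsilon>0$ there are It\^o processes $y^M$ with
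\[
\limsup_M\E\int_0^T\Big|y^M-\int\phi u_i^M\Big|\dd t\le\epsilon,
\]
whose initial values, total variations of the drift and quadratic variations are bounded in $L^1(\Omega)$. Then the laws of $u^M$ are tight in $L^2(Q_T)$.
\end{lemma}

\begin{proof}
The $y^M$ are bounded in $L^1(\Omega;W^{1/4,1}(0,T))$, so $\int\phi u_i^M$ is tight in $L^1(0,T)$. The $L^2$ projections onto polynomials of increasing degree converge to the identity uniformly on bounded subsets of $H^1$. Hence $u^M$ is tight in $L^1(0,T;L^2)$. By the Gagliardo--Nirenberg inequality, $u^M$ is bounded in probability in $L^{2+2/d}(Q_T)$. The claim follows by interpolation.
\end{proof}

When we use this lemma, we apply Skorokhod's theorem jointly to $u^M$, the initial datum and the Brownian motions, and keep the notation. The limit carries the augmented filtration generated by the past of all limit objects. Independence of the future increments passes to the limit, so the limiting $W^{il}_k$ are Brownian motions for this filtration. Two facts then identify the limits.
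\begin{enumerate}[label=(C\arabic*)]
\item Let $a^M\to a$ in $L^2(Q_T)$ a.s., let $g^M\to g$ in distributions a.s., and let $g^M$ be bounded in $L^2(\Omega\times Q_T)$. Then $\int_0^t\!\int a^Mg^M\dd s\to\int_0^t\!\int ag\dd s$ in probability. This follows by approximating $a\one_{(0,t)}$ with test functions.
\item If the driving Wiener processes converge uniformly in probability, and the adapted integrands converge in $L^2(0,T;\ell^2)$ in probability, then the It\^o integrals converge in $L^2(0,T)$ in probability \cite[Lemma 2.1]{DGT}.
\end{enumerate}

\section{Existence of solutions for \texorpdfstring{$\lambda>\frac12$}{lambda>1/2}}\label{sec:approx}

\subsection{The shifted entropy}
We use the two dissipation densities
\[
\cD=\sum_i\frac{p_i|\na u_i|^2}{1+u_i},\qquad
\cD_0=\sum_{i,l}\Big(\frac{|\pa_lP_i|^2}{P_i}+F_{il}\,p_i\frac{|\pa_lP_i|^2}{P_i^2}\Big).
\]
By (A3), $|\na u|^2\le C\cD$. Moreover, $|J_i|\le C(1+|u|)(1+\sqrt{\cD_0})$.

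\begin{lemma}[Entropy production]\label{lem:ent}
Let $\lambda>\frac12$ and $\lambda\eps\le\mu$. Set $u_*=\mu/8$ and $H(s)=s\log s-s+1$. There is $\theta\in(0,1]$ such that $h(u)=\sum_i\pi_i\big(H(u_i+u_*)+\theta H(u_i)\big)$ satisfies, for positive $u$,
\[
\cQ_h\le-c\,\cD-c_\lambda\cD_0+C(1+|u|)
\]
with $c,c_\lambda>0$. The constants $c$ and $C$ are uniform for $\lambda\in(\frac12,1]$.
\end{lemma}

\begin{proof}
If $S$ depends only on $u_i$, then \eqref{eq:Q} gives
\begin{equation}\label{eq:Qdiag}
\cQ_S=S''(u_i)\sum_l\Big[-X_iZ_i+\frac{\lambda FZ_iY_i}{4p_i}-\frac{\gamma FZ_i^2}{8P_i}+\frac{F'}4\big((1-\lambda)Z_i+\lambda u_iY_i\big)+\frac12P_iK\Big].
\end{equation}

\emph{Step 1: the shifted part.} Let $y_i=u_i+u_*$ and $t_i=u_i/y_i\in[0,1)$. By detailed balance,
\begin{align*}
\sum_i\pi_i\frac{X_iZ_i}{y_i}={}&\sum_i\pi_i\Big(\frac{a_{i0}-u_*(\bar a_i+a_{ii})}{y_i}+2a_{ii}\Big)X_i^2\\
&+\sum_{i<j}\pi_ia_{ij}\Big(\frac{y_j}{y_i}X_i^2+\frac{y_i}{y_j}X_j^2+(t_i+t_j)X_iX_j\Big).
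\end{align*}
The last sum is nonnegative because $t_i+t_j\le2$. By \eqref{eq:mu}, $\mu\le2a_{i0}/\bar a_i$, so $u_*(\bar a_i+a_{ii})\le a_{i0}/2$. Next, $\lambda F\le\mu$ and $\mu/(8y_i)=1-t_i$ give
\[
\frac{\lambda F|Z_iY_i|}{4p_iy_i}\le\frac{\mu|X_iY_i|}{2y_i}+\frac{\mu t_iY_i^2}{4a_{i0}}\le\frac{a_{i0}X_i^2}{2y_i}+\frac{\mu Y_i^2}{a_{i0}} .
\]
Since $Y_i^2\le\bar a_i\sum_{j\ne i}a_{ij}X_j^2$, we conclude from \eqref{eq:mu} that
\[
\mathfrak q:=\sum_i\frac{\pi_i}{y_i}\Big(X_iZ_i-\frac{\lambda FZ_iY_i}{4p_i}\Big)\ge\sum_j\pi_j\Big(2a_{jj}-\mu\sum_{i\ne j}\frac{a_{ji}\bar a_i}{a_{i0}}\Big)X_j^2\ge\mu\sum_j\frac{\pi_ja_{jj}\bar a_j}{a_{j0}}X_j^2 .
\]
Directly from the definition, we also have $\mathfrak q\ge\sum_i\pi_ip_iX_i^2/y_i-C|X|^2$. A convex combination of the two bounds yields $\sum_l\mathfrak q\ge c\cD$.

The third term in \eqref{eq:Qdiag} is nonpositive. The last two terms, divided by $y_i$, are at most $C(\sqrt{p_i\cD}+p_i)$. Thus the shifted part of $h$ contributes at most $-c\cD+C(1+|u|)$.

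\emph{Step 2: the Boltzmann part.} We have $X_iZ_i/u_i\ge p_iX_i^2/u_i-C|X|^2$ and $Z_i^2/P_i\le8p_iX_i^2/u_i+C|X|^2$. Let $L=\sqrt{Fp_i}\,Z_i/P_i$. The last four terms in \eqref{eq:Qdiag}, divided by $u_i$, are at most
\[
-\frac\gamma8L^2+C|L|\big(|X|+\sqrt{p_i}\big)+C(|X|+p_i)\le-\frac\gamma{16}L^2+\frac C\gamma\big(|X|^2+p_i\big).
\]
We take $\theta$ to be a small multiple of $\min\{\gamma,1\}$ and absorb $|X|^2$ by Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}(a)}
We use a finite-dimensional version of the regularization in \cite{BHJ}.

\emph{Step 1: approximation.} Let $V_M$ be the space of $\R^n$-valued polynomials of degree at most $M$, and let $\Pi$ be the $L^2$ projection onto it. The map $h':(0,\infty)^n\to\R^n$ is a diffeomorphism, whose inverse we denote by $u(w)$. The map $w\mapsto v=\Pi u(w)+w/M$ is smooth and strongly monotone, hence a diffeomorphism of $V_M$. With $u^M=u(w)>0$, consider
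\[
\mathrm d\int\phi v_i=-\int J_i(u^M)\cdot\na\phi\dd t+\sum_{l,k}\int\phi f_{ilk}(u^M)\dd W^{il}_k,\qquad v(0)=\Pi u^0,
\]
for all polynomials $\phi$ of degree at most $M$. This is a stochastic differential equation for $v$ with locally Lipschitz coefficients.

The function $\mathcal H(v)=\int h(u(w))+\|w\|^2_{L^2}/(2M)$ is coercive on $V_M$, and $D\mathcal H(v)=w$. Given $f\in L^2$, put $\xi=D^2\mathcal H(v)\Pi f$. Then
\[
(u'(w)\xi,\xi)\le(f,\xi)\le(h''(u)f,f)^{1/2}(u'(w)\xi,\xi)^{1/2},
\]
so $D^2\mathcal H(v)[\Pi f,\Pi f]\le\int h''(u)[f,f]$. At $t=0$, convexity gives $\int h(u^0)\ge\int h(u(w))+(w,u^0-u(w))\ge\mathcal H(v(0))$.

By It\^o's formula, the drift of $\mathcal H(v)$ is at most $\int\cQ_h$. Lemma \ref{lem:ent} shows that
\[
e^{-Ct}\Big(1+\mathcal H(v(t))+\int_0^t\!\!\int(c\cD+c_\lambda\cD_0)\dd s\Big)
\]
is a nonnegative local supermartingale. Hence the solution is global and $\E\|w(t)/M\|_{L^2}^2\le C/M$. Since $\int u_i^M=\int u_i^0-\int w_i/M$, the Poincar\'e inequality gives, for $u=u^M$,
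\begin{equation}\label{eq:apriori}
\E\|u\|_{L^2(0,T;H^1)}^2+\E\iint\cD\le C,\qquad\mathbb P(H^*(u)>R)\le\frac CR,\qquad\E\iint\cD_0\le C_\lambda .
\end{equation}
Here $C$ is independent of $M$ and of $\lambda\in(\frac12,1]$.

\emph{Step 2: the limit $M\to\infty$.} Lemma \ref{lem:tight} applies with $y^M=\int\phi v_i$. The fields $J(u^M)/(1+|u^M|)$ are bounded in $L^2(\Omega\times Q_T)$, hence tight in $H^{-1}(Q_T)$. We include them in the Skorokhod representation and write their limit as $\widetilde J/(1+|u|)$.

By (C1) and (C2), the limit $u$ solves the equation weakly with flux $\widetilde J$. Multiplying $J_i(u^M)$ by continuous functions of $u^M$ with compact support in $\{u_i>0\}$ and using (C1), we find $\widetilde J_i=J_i$ on $\{u_i>0\}$. The same localization and lower semicontinuity give \eqref{eq:apriori} for $u$. Moreover, $\sigma_i(u)\in L^2(\Omega;L^2(0,T;H^1))$, since $\sigma_i(u^M)$ is bounded in that space.

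\emph{Step 3: the flux on the vacuum set.} Let $S=\delta\Phi(u_i/\delta)$. As $\na u_i=0$ a.e.\ on $\{u_i=0\}$, the quantity $\cQ_S$ is the same for $\widetilde J$ and $J$. By \eqref{eq:Qdiag},
\[
|\cQ_S|\le C\one_{\{\delta\le u_i\le2\delta\}}(1+|u|+\cD+\cD_0).
\]
We apply Corollary \ref{cor:chain} and let $\delta\to0$. Since $S_i\to-\one_{\{u_i=0\}}$ and $f_{ilk}=0$ a.e.\ on $\{u_i=0\}$, we obtain $\int_0^t\!\int\one_{\{u_i=0\}}\widetilde J_i\cdot\na\phi\dd s=0$. Thus the weak formulation holds with the flux $J$.

This proves Definition \ref{def:sol}(ii). Corollary \ref{cor:chain} gives (iii), and (i) follows from \eqref{eq:apriori} by dominated convergence. To obtain a solution in the sense of \cite{Hub25}, define $\mathcal G_{il}$ on $\{u_i=0,\,F_{il}>0\}$ so that \eqref{eq:hflux} vanishes. This field is in $L^2$ because $|F'|^2\le4FK$.

Finally, $\sqrt{F_{il}}\,\pa_l\log(1+P_i/\delta)$ is bounded in $L^2$ as $\delta\to0$. Dividing by $\log(1/\delta)$ shows that $\pa_l\one_{\{u_i>0\}}=0$ on $\{F_{il}>0\}$. Together with the conservation of mass, this gives the positivity statement. \qed

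\section{Uniform estimates and the Stratonovich limit}\label{sec:unif}

In this section we assume (A1)--(A5) and $\eps\le\eps_0\le\min\{1,\mu\}$. For $\lambda\in(\frac12,1]$, let $u=u^\lambda$ be the solution constructed above, and let $\cE_\lambda$ be the quantity in Definition \ref{def:sol}(i). Constants are independent of $\lambda$ and $\delta$.

By (A3) and (A5), the relation $a_{ij}>0$ is an equivalence relation. Whenever a species $i$ is fixed, \emph{the index $j$ runs over the class of $i$}. All $p_j$ in one class are comparable to $1+\sum_ju_j$. This is the only use of (A5).

\subsection{Estimates near the vacuum}

The bound on $\cD$ does not control $\na\log(1+P_i)$ where $u_i$ is small and $p_i$ is large, so we start with this quantity.

\begin{lemma}\label{lem:one}
We have $\cE_\lambda(1)\le C$.
\end{lemma}

\begin{proof}
Fix $i$ and a cutoff $\zeta$. Let $\omega=1+\sum_ju_j\zeta(u_j)\simeq p_i$ and $r=u_i\omega\simeq P_i$, and set $S=-\omega^{-1}\log(1+r)$. Then
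\[
S_j=-\frac{\delta_{ij}}{1+r}+\frac{\pa_{u_j}\omega}{\omega^2}\Big(\log(1+r)-\frac r{1+r}\Big).
\]
Since $r\le C\omega^2$, both $S$ and $S'$ are bounded. We estimate the summands \eqref{eq:Q}.

Where $u_j\ge1$, we have $|S_{jm}|\le C/\omega$ for all $m$. There we also have $|J_j|\le C\omega(1+|\na u|)$ and $\sum_kf_{jlk}^2\le C\omega(|\na u|^2+\omega)$. So the $j$th summand is $O(|\na u|^2+\omega^2)$. Where $u_j<1$ and $j\ne i$, it vanishes.

Where $u_i<1$, put $V=\pa_lr$, so that $\vartheta_iV=\omega Z_i+O(P_i|X|)$. The $i$th summand is
\[
\frac1{(1+r)^2}\Big[-\Big(\frac\omega{\vartheta_i}+\frac{\gamma F\omega}{8P_i}\Big)Z_i^2+O\Big(|Z_i|\big((1+P_i)|X|+\omega\big)+P_i(|X|+\omega)\Big)\Big].
\]
It is integrable by the bound on $\cD_0$. Where $u_i\ge1$, we simply have $|\na P_i|\le CP_i|\na u|$. By Young's inequality,
\[
\cQ_S\le-c\frac{|\na P_i|^2}{(1+P_i)^2}+C\big(1+|u|^2+|\na u|^2\big).
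\]
We take the expectation in \eqref{eq:ito} with $\phi=1$ and use \eqref{eq:apriori}. The stochastic integral is a martingale, because $S'$ is bounded and $\sum f_{jlk}^2\in L^1(\Omega\times Q_T)$.
\end{proof}

We now define the adapted cutoff. For a species $i$, a cutoff $\zeta$ and $\delta\in(0,1]$, set
\begin{equation}\label{eq:Psi}
q=a_{i0}+\sum_{j\ne i}a_{ij}u_j\,\zeta\Big(\frac{u_j}\delta\Big),\qquad r=\frac{u_iq}\delta,\qquad\Psi=\Psi^{i}(u)=\frac\delta q\,\Phi(r).
\end{equation}
Then $1+\Psi_i=\zeta(r)$ is close to $\zeta(P_i/\delta)$. For $j\ne i$, the derivative $\Psi_j$ vanishes on $\{u_j\le\delta\}$. We further set
\begin{gather*}
m_i=\cQ_\Psi-\frac{1-\lambda}4\sum_lF'_{il}\vartheta_i\,\pa_l\zeta(r),\qquad
\Lambda_i=\frac{\zeta'(r)}\delta\sum_l\Big(1+\frac{\gamma F_{il}\vartheta_i}{8P_i}\Big)|\pa_lP_i|^2,\\
\Xi=1+|\na u|+\sum_{m=1}^n\frac{|\na P_m|}{\delta+P_m}.
\end{gather*}

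\begin{lemma}[Production of the adapted cutoff]\label{lem:layer}
There is $C_0$, depending only on $d$, the $a_{ij}$ and $\zeta$, such that
\[
|m_i+\Lambda_i|\le\frac12\Lambda_i+C_0\eps_0\,\delta\,\Xi^2+C(\delta+\gamma)(1+\cD)+Cq\,\zeta'(r).
\]
\end{lemma}

\begin{proof}
In this proof, $C_0$ denotes constants with the stated dependence, whereas $C$ may also depend on the noise and on $\eps_0$. Both $m_i$ and $\Lambda_i$ vanish unless $r\le2$, which we assume. Then
\begin{equation}\label{eq:basic}
u_i\le\frac{2\delta}q,\qquad0\le p_i-q\le\vartheta_i-q\le C_0\delta,\qquad p_j\simeq q,\qquad|Z_j|\le C_0q|X| .
\end{equation}
If $\zeta'(r)\ne0$, then $\delta\le P_i\le C_0\delta$. For $j\ne i$, the derivative $q_j=\pa_{u_j}q$ is bounded, vanishes for $u_j\le\delta$, and equals $a_{ij}$ for $u_j\ge2\delta$. Also, $|q_{jj}|\le C_0\delta^{-1}\one_{\{u_j\le2\delta\}}$. From $\vartheta_jX_j=Z_j-u_jY_j$ we get
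\begin{equation}\label{eq:Xj}
|X_j|+|Z_j|/q\le C_0\,\delta\,\Xi\qquad\text{on }\{u_j\le2\delta\}.
\end{equation}

\emph{Step 1: the $i$th summand.} Let $V=\pa_l(u_iq)$ and $A=1+\gamma F\vartheta_i/(8P_i)$. We have $\pa_l\Psi_i=\zeta'(r)V/\delta$ and $\Psi_{ii}=\zeta'(r)q/\delta$. By \eqref{eq:Q}, the contribution of the $(i,l)$ summand to $m_i$ is
\begin{equation}\label{eq:ith}
\frac{\zeta'(r)}\delta\Big[-AZ_i^2+AZ_i(Z_i-V)+\Big(\frac{FZ_i}{8P_i}+\frac{F'}4\Big)(qZ_i-\vartheta_iV)+\frac12qP_iK\Big].
\end{equation}
The first term sums to $-\Lambda_i$. By \eqref{eq:basic} and $qX_i^2\le C_0\cD$,
\[
|Z_i-V|\le C_0\delta\big(|X_i|+|X|/q\big)\le C_0\delta\sqrt{\cD/q}.
\]
Since $A\le1+C_0\gamma q/\delta$, the second term in \eqref{eq:ith} is at most $\frac14\zeta'AZ_i^2/\delta+C_0(\delta+\gamma)\cD$ in modulus.

The cancellation occurs in the third term. We have
\[
qZ_i-\vartheta_iV=u_i\sum_{j\ne i}(qa_{ij}-\vartheta_iq_j)X_j,\qquad|qa_{ij}-\vartheta_iq_j|\le C_0\big(\delta+q\one_{\{u_j\le2\delta\}}\big).
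\]
By \eqref{eq:Xj}, $|qZ_i-\vartheta_iV|\le C_0\delta^2\Xi$. So the third term is at most $C_0\eps_0\zeta'|Z_i|\Xi+C\delta\Xi$ in modulus. The fourth is at most $Cq\zeta'$.

\emph{Step 2: the summands $j\ne i$.} These vanish unless $u_j\ge\delta$, in which case $|Z_j|/P_j\le C_0\Xi$. We have $\Psi_j=\delta q_jq^{-2}\Theta(r)$, where $\Theta=r\Phi'-\Phi$ is bounded and $\Theta'=r\zeta'$. Therefore
\begin{align*}
|\Psi_{jj}|&\le C_0\big(q^{-2}\one_{\{u_j\le2\delta\}}+\delta q^{-3}\big),\\
|\pa_l\Psi_j|&\le C_0q^{-2}\big(\zeta'|V|+|X_j|\one_{\{u_j\le2\delta\}}+\delta|X|\big).
\end{align*}
With \eqref{eq:basic}, \eqref{eq:Xj} and $|V|\le|Z_i|+C_0\delta|X|$, this gives
\[
|\Psi_{jj}Z_j|+q|\pa_l\Psi_j|\le C_0\big(\zeta'|Z_i|+\delta\Xi\big),\qquad|\Psi_{jj}|P_j\le C_0\delta .
\]
Hence the modulus of \eqref{eq:Q} is at most
\[
\big(C_0\eps_0\Xi+C(1+|X|)\big)\big(\zeta'|Z_i|+\delta\Xi\big).
\]

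\emph{Step 3: conclusion.} The last expression also bounds the third term in \eqref{eq:ith}. By Young's inequality, its sum over $j$ is at most $\frac14\zeta'Z_i^2/\delta+C_0\eps_0\delta\Xi^2+C\delta(1+|X|^2)$. It remains to sum over $l$.
\end{proof}

The term removed from $\cQ_\Psi$ can be integrated by parts, since $F'_{il}\nu_l=0$ on $\pa\dom$. This gives $\int\phi\,\cQ_\Psi=\int\phi\,m_i+B_i(\phi)$, where
\[
B_i(\phi)=\frac{1-\lambda}4\sum_l\int(1-\zeta(r))\,\pa_l\big(\phi\,\vartheta_iF'_{il}\big).
\]
We collect the lower-order terms in
\[
b_\lambda(\delta)=\delta+\gamma+\sum_i\E\Big(\iint q\,\zeta'(r)+\Big|\int_0^TB_i(1)\dd t\Big|\Big).
\]
By \eqref{eq:apriori} and (A4), $b_\lambda(\delta)\le C$.

\begin{proposition}\label{prop:rec}
There is $\eps_0>0$, depending only on $d$ and the $a_{ij}$, such that $\cE_\lambda(\delta)\le C$ for all $\delta\in(0,1]$ and $\lambda\in(\frac12,1]$. More precisely, for one fixed cutoff,
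\begin{equation}\label{eq:rec}
\cE_\lambda(\delta)\le\int_0^1\frac\delta{(\delta+s)^2}\Big(\frac12\cE_\lambda(s)+Cb_\lambda(s)\Big)\dd s+C\delta .
\end{equation}
For every cutoff, $\E\iint|m_i|\le C(\cE_\lambda(\delta)+b_\lambda(\delta))$.
\end{proposition}

\begin{proof}
We have $0\le\Psi\le C\delta$, $|\Psi'|\le C$ and $\Lambda_i\le C\cD_0$. Thus $\cQ_\Psi$ is integrable, and Corollary \ref{cor:chain} applies. We take $\phi=1$ in \eqref{eq:ito}, take the expectation, and let $t\to T$. Lemma \ref{lem:layer} and \eqref{eq:apriori} yield
\begin{equation}\label{eq:Lam}
\sum_i\E\iint\Lambda_i\le C_0\eps_0\,\cE_\lambda(\delta)+Cb_\lambda(\delta).
\end{equation}
The bound on $m_i$ follows by using Lemma \ref{lem:layer} once more.

Now fix a cutoff with $\zeta'>0$ on $(1,2)$. Write $r_s$ and $\Lambda_i^s$ for the quantities at level $s$. By \eqref{eq:basic}, there is $\delta_0\in(0,1)$ such that $r_s\in[\frac54,\frac74]$ whenever $P_i\le\delta_0$ and $P_i/s\in[\frac32,\frac74]$. Consequently,
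\[
\frac{\delta|\na P_i|^2}{(\delta+P_i)^2}\le C_0\int_0^1\frac\delta{(\delta+s)^2}\Lambda_i^s\dd s\qquad\text{on }\{P_i\le\delta_0\}.
\]
By Lemma \ref{lem:one}, the set $\{P_i>\delta_0\}$ contributes at most $C\delta$ to $\cE_\lambda(\delta)$. With \eqref{eq:Lam}, this proves \eqref{eq:rec} for small $\eps_0$.

The kernel in \eqref{eq:rec} has integral at most one, and $\sup_\delta\cE_\lambda(\delta)\le\E\iint\cD_0$ is finite. Taking the supremum over $\delta\in(0,1]$ gives $\cE_\lambda\le C$.
\end{proof}

\subsection{Tightness and an approximate equation}
For admissible $S$, the quantities $|S_jJ_j|$, $|\cQ_S|$ and $\sum_k|S_jf_{jlk}|^2$ are bounded by $C_S(1+|\na u|^2)$. By \eqref{eq:Sm} and \eqref{eq:apriori}, Lemma \ref{lem:tight} applies to $(u^\lambda)$ with $y=\int\phi S^{i,m}(u^\lambda)$. Along a sequence $\lambda\downarrow\frac12$, we may thus assume that $u^\lambda\to u$ in $L^2(Q_T)$ a.s.

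The limit satisfies the first two bounds in \eqref{eq:apriori}. By lower semicontinuity,
\[
\cE(\delta)\le\overline\cE(\delta):=\limsup_\lambda\cE_\lambda(\delta)\le C .
\]
The random variables in $b_\lambda(\delta)$ are bounded in $L^2(\Omega)$ and converge in probability by (C1). So $b_\lambda(\delta)\to b(\delta)$, the same expression formed with $u$ and $\lambda=\frac12$.

Let $z_i=u_i+\Psi^i(u)$. This defines a map $u\mapsto z\ge0$ that is Lipschitz uniformly in $\delta$. It satisfies $|z-u|\le C\delta$, and $z_i=u_i$ if $u_i\ge2\delta/a_{i0}$. Define $g_\delta$ by
\[
g_\delta'(P)=\frac{\zeta(P/\delta)}{2\sqrt P},\qquad g_\delta(P)=\sqrt P\quad\text{for }P\ge2\delta .
\]
Then $|g_\delta(P)-\sqrt P|\le C\sqrt\delta$. Let $f^\delta_{ilk}=\pa_l(g_\delta(P_i)e^{il}_k)$. As an argument of a second derivative, it is regarded as a vector in the $i$th coordinate direction.

Let $\cF(z)$ be either a linear functional $\int\phi z_i$ or a functional $\cS_\eta(z)$ from Lemma \ref{lem:disc}, and put $\psi=D\cF(z)$. Define the residual
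\begin{align*}
\Res(t)={}&\cF(z(t))-\cF(z(0))+\sum_i\int_0^t\Big(\int\zeta(P_i/\delta)J_i\cdot\na\psi_i-B_i(\psi_i)\Big)\dd s\\
&-\sum_{i,l,k}\Big(\frac12\int_0^tD^2\cF(z)[f^\delta_{ilk},f^\delta_{ilk}]\dd s+\int_0^t\!\!\int\psi_if^\delta_{ilk}\dd W^{il}_k\Big),
\end{align*}
where $z(0)$ is formed with $u^0$.

\begin{lemma}\label{lem:res}
For the limit $u$, with $\lambda=\frac12$ and $\delta\le\frac12$,
\[
\E\int_0^T|\Res(t)|\dd t\le C\Big(\overline\cE(\delta)+b(\delta)+\sqrt{\delta\log(1/\delta)}\Big),
\]
where $C$ is independent of $\eta$ and $\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: the equation for $z$ when $\lambda>\frac12$.} We add \eqref{eq:ito} for $\Psi^i$ to the equation for $u_i$. This gives
\begin{align*}
\mathrm d\int\phi z_i={}&\Big(-\int\big(\zeta(P_i/\delta)J_i+I_i\big)\cdot\na\phi+B_i(\phi)+\int\phi\,m_i\Big)\dd t\\
&+\sum_{j,l,k}\int\phi\big(\delta_{ij}f^\delta_{ilk}+\varrho_{ijlk}\big)\dd W^{jl}_k .
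\end{align*}
Here, with $\kappa=\zeta(r)-\zeta(P_i/\delta)$,
\begin{gather*}
I_i=\kappa J_i+\sum_{j\ne i}\Psi_jJ_j,\qquad\varrho_{ijlk}=\Psi_jf_{jlk}\quad(j\ne i),\\
\varrho_{iilk}=\kappa f_{ilk}+\big(\zeta(P_i/\delta)\sigma_i-g_\delta(P_i)\big)\pa_le^{il}_k .
\end{gather*}
The factor $\kappa$ vanishes unless $r\le2$ and $P_i\ge\delta$. For $j\ne i$, the factor $\Psi_j$ vanishes unless $r\le2$ and $P_j\ge a_{j0}\delta$. Both are $O(\delta/q)$, by \eqref{eq:basic} and the formula for $\Psi_j$. On $\{r\le2,\ P_j\ge c\delta\}$ we have $|J_j|\le Cq\Xi$ and $\sum_kf_{jlk}^2\le Cq^2(1+|\na u|^2/\delta)$. Hence $|I_i|\le C\delta\Xi$ and $\sum\varrho_{ijlk}^2\le C\delta(1+|\na u|^2)$. Proposition \ref{prop:rec} gives
\begin{equation}\label{eq:err}
\E\iint\Big(|I_i|^2+\sum_{j,l,k}\varrho_{ijlk}^2\Big)\le C\delta .
\end{equation}

Next, $\sum_k|f^\delta_{ilk}|^2\le C(1+P_i+\one_{\{P_i\ge\delta\}}|\na P_i|^2/P_i)$. On $\{P_i\ge1\}$ we use $|\na P_i|^2\le C(p_i+P_i)\cD$. On $\{\delta\le P_i\le1\}$ we use $1/P_i\le8\int_\delta^1(s+P_i)^{-2}\dd s$. This yields
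\begin{equation}\label{eq:fd}
\E\int_0^T\sum_{i,l,k}\|f^\delta_{ilk}\|_z^2\dd t\le C+C\int_\delta^1\cE_\lambda(s)\frac{\mathrm ds}s\le C\log\frac1\delta .
\end{equation}

By the finite-dimensional It\^o formula for $\cF(z)$, the residual of $u^\lambda$ consists exactly of the terms that contain $m_i$, $I_i$ or $\varrho$. We estimate them with the bounds in Lemma \ref{lem:disc}, Proposition \ref{prop:rec}, \eqref{eq:err} and \eqref{eq:fd}. The mixed term $D^2\cF[f^\delta,\varrho]$ is responsible for the logarithm. We obtain the asserted inequality for $u^\lambda$, with $\cE_\lambda+b_\lambda$ in place of $\overline\cE+b$.

\emph{Step 2: the limit $\lambda\downarrow\frac12$ for fixed $\delta$ and $\eta$.} The function $\psi$ stays bounded in a fixed finite-dimensional space of Lipschitz functions, and it converges in measure on $\Omega\times(0,T)$. The singular part of the flux can be written as
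\[
\frac\lambda4\,\zeta\Big(\frac{P_i}\delta\Big)\frac{1+P_i}{P_i}\,\vartheta_iF_{il}\ \pa_l\log(1+P_i).
\]
Its coefficient is continuous in $u$ with linear growth. By Lemma \ref{lem:one} and (C1), the flux terms and the terms $B_i(\psi_i)$ converge.

The remaining terms involve $f^\delta$ only through $\int\chi f^\delta_{ilk}=-\int g_\delta(P_i)e^{il}_k\pa_l\chi$, for finitely many Lipschitz functions $\chi$. These converge a.s.\ in $L^2(0,T;\ell^2)$, and we can use (C2). Thus the residuals converge in measure, and Fatou's lemma finishes the proof.
\end{proof}

\subsection{The vacuum set}
So far, the right-hand side in Lemma \ref{lem:res} is only known to be bounded. This is enough to determine the geometry of the vacuum set, by the following lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:vac}
Fix $i$. Let $\vartheta\in H^1(\dom)$ with $\vartheta\ge c>0$, and let $\theta:\dom\to\{0,1\}$ be measurable with
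\begin{equation}\label{eq:ell}
\sum_l\int\theta\,\pa_l\big(\vartheta F_{il}\pa_l\phi\big)=0\qquad\text{for all }\phi\in C_c^\infty(\dom).
\end{equation}
Then, for every $l$, we have $\pa_l\theta=0$ in the open set $\{F_{il}>0\}$, and $\int(1-\theta)\,\pa_l(\psi F'_{il})=0$ for all $\psi\in H^1(\dom)$.
\end{lemma}

\begin{proposition}\label{prop:van}
For a.e.\ point of $\Omega\times(0,T)$, identity \eqref{eq:ell} holds with $\theta=\one_{\{u_i>0\}}$ and $\vartheta=\vartheta_i$. As $\delta\to0$, we have $B_i(\phi)\to0$ in $L^1(\Omega\times(0,T))$ for every $\phi\in W^{1,\infty}(\dom)$, and $\overline\cE(\delta)+b(\delta)\to0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:res} to $\cF(z)=\int\phi z_i$ with $\phi\in C_c^\infty(\dom)$. Let $L_\delta(P)=\int_0^P\zeta(s/\delta)\,\mathrm ds/s$. The singular part of the flux contributes
\[
-\frac18\sum_l\int_0^t\!\!\int L_\delta(P_i)\,\pa_l\big(\vartheta_iF_{il}\pa_l\phi\big)\dd s
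\]
to the residual. The residual and all its other terms are bounded in $L^1(\Omega\times(0,T))$ as $\delta\to0$. Hence so is this term. Now $L_\delta(P_i)/\log(1/\delta)$ converges to $\one_{\{u_i>0\}}$ and is dominated by $C(1+|u|)$. Dividing by $\log(1/\delta)$ and differentiating in $t$, we obtain \eqref{eq:ell} for a countable dense set of $\phi$, and hence for all $\phi$.

As $\delta\to0$, we have $1-\zeta(r)\to\one_{\{u_i=0\}}$ and $\zeta'(r)\to0$ pointwise. Lemma \ref{lem:vac} with $\psi=\phi\vartheta_i$ and dominated convergence give $B_i(\phi)\to0$ and $b(\delta)\to0$, for every cutoff.

Since $\cE_\lambda$ and $b_\lambda$ are uniformly bounded, \eqref{eq:rec} also holds for $\overline\cE$ and $b$. Its kernel concentrates at $s=0$ as $\delta\to0$. Therefore $\limsup_{\delta\to0}\overline\cE(\delta)\le\frac12\limsup_{\delta\to0}\overline\cE(\delta)<\infty$, and this limit is zero.
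\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}(b)}
Definition \ref{def:sol}(i) follows from $\cE\le\overline\cE$ and Proposition \ref{prop:van}.

For (ii), take $\cF(z)=\int\phi z_i$ and let $\delta\to0$. The residual and $B_i(\phi)$ tend to zero in $L^1(\Omega\times(0,T))$. Moreover, $z-u\to0$ and $g_\delta(P_i)-\sigma_i\to0$ uniformly. This is (ii).

For (iii), let $S$ be admissible and take $\cF=\cS_\eta$. For fixed $\delta$, the field $\zeta(P_i/\delta)J_i/(1+|z|)$ is square integrable. By lower semicontinuity, \eqref{eq:fd} holds for $u$, and $\|z(t)\|_{L^1}$ is bounded in $t$. So Lemma \ref{lem:disc} allows us to let $\eta\to0$ in every term of the residual. By Fatou's lemma, the estimate of Lemma \ref{lem:res} holds for $\cF(z)=\int\phi S(z)$.

Let $\delta$ be small compared with $\delta_S$. Then $z_j\ne u_j$ only if both numbers are below $\delta_S$. Hence $S$ and its derivatives take the same values at $z$ and at $u$. On $\{u_i\ge\delta_S\}$, which contains the support of $S_i$, we have $\zeta(P_i/\delta)=\zeta(r)=1$ and $f^\delta_{ilk}=f_{ilk}$. In particular, $B_i(\phi S_i(u))=0$. The residual is therefore the difference of the two sides of \eqref{eq:ito}. It is independent of $\delta$, and it tends to zero by Proposition \ref{prop:van}. This proves (iii).

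Continuity in time follows from Remark \ref{rem:cont}. If $F_{il}>0$ in $\dom$ for all $l$, then $\one_{\{u_i>0\}}$ is constant in space by Lemma \ref{lem:vac}. Conservation of mass, which is (ii) with $\phi=1$, gives the positivity statement. \qed

\section{Nonexistence for \texorpdfstring{$\lambda<\frac12$}{lambda<1/2}}\label{sec:non}

We work under the hypotheses of Theorem \ref{thm:non}. Both notions of solution conserve mass, so $u_j\equiv0$ for $j\ge2$. We drop the species index and write $u=u_1$, $F_l=F_{1l}$, and so on. On $\{u>0\}$, formula \eqref{eq:Q} becomes $\cQ_S=S''(u)\mathfrak r$, with
\begin{equation}\label{eq:r}
\mathfrak r=\sum_l\Big[\vartheta\Big(\frac{(1-2\lambda)F_l\vartheta}{8P}-1\Big)|\pa_lu|^2+\frac{1-\lambda}4F_l'\vartheta\,\pa_lu+\frac12PK_l\Big],\qquad\frac1u\le\frac\vartheta P\le\frac2u .
\end{equation}
Fix a ball $B\Subset\dom$ on which all $F_l$ are bounded below. By Young's inequality, there are $b>0$ and $R>3b$ such that, in $B$,
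\begin{equation}\label{eq:signs}
\mathfrak r\ge-C\quad\text{if }b/2\le u\le3b,\qquad\qquad\mathfrak r\le C\quad\text{if }R\le u\le2R .
\end{equation}
The first inequality prevents oscillations with values in $[b,2b]$ from being damped. A solution in $L^2(0,T;H^1)$ can then exist only if the initial datum already has some regularity. We now make this quantitative.

Choose a smooth convex function $S$ with $\operatorname{supp}S''\subset[b/2,3b]$, $S''=1$ on $[b,2b]$, and $S=0$ on $[3b,\infty)$. It is nonincreasing and Lipschitz. Fix a ball $B'\Subset B$ and a function $0\le\phi\in C_c^\infty(B')$ with $\int\phi=1$. For a standard mollifier $\rho_\eta$, write $w_\eta=\rho_\eta*w$. With $\eta_j=1/j!$ and $j_0$ large, define
\[
\Gamma_j(w)=\int\phi\,\big(S(w)-S(w_{\eta_j})\big),\qquad\mathcal N(w)=\sum_{j\ge j_0}\big(\Gamma_j(w)\big)_+^2 .
\]

\begin{proposition}[A necessary condition]\label{prop:nec}
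Let $u^0$ be deterministic, and let $u$ satisfy the hypotheses of Corollary \ref{cor:chain} in $B$, with $\widetilde J=J$ on $\{u>0\}$. Then $\mathcal N(u^0)<\infty$.
\end{proposition}

\begin{proof}
Let
\[
g(t)^2=1+\|\na u\|^2_{L^2(B)}+\|\na\sigma\|_{L^2(B)}^2+\|\widetilde J/(1+u)\|_{L^2(B)}^2 .
\]
Let $\tau$ be the minimum of $T$ and the first time at which $\int_0^tg^2\dd s=1$. Then $\tau>0$ a.s.

Choose a smooth concave function $U$ with $U(s)=s$ on $[0,R]$ that is constant on $[2R,\infty)$, and put $v=U(u)$. Then $S(u)=S(v)$. By \eqref{eq:signs}, $\cQ_S\ge-C$ and $\cQ_U\ge-C$ in $B$. We apply Corollary \ref{cor:chain} to $S$ with the test function $\phi$, and to $U$ with the test function $\rho_\eta(x-\cdot)$, $x\in B'$. For a.e.\ $t$,
\begin{align*}
\int\phi S(u^0)&\le\int\phi S(v(t))+C\int_0^tg\dd s+|M_1(t)|,\\
\big\|(u^0_\eta-v_\eta(t))_+\big\|_{L^2(B')}&\le\frac C\eta\int_0^tg\dd s+\|M_2(t)\|_{L^2(B')}+\|(u^0-U(u^0))_\eta\|_{L^2(B')},
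\end{align*}
where $M_1$ and $M_2$ are the stochastic integrals. The last term vanishes, since $u^0\le2b<R$ for the data considered in this section.

Let $\Sigma(s)=\int_0^sU'\sigma'$, which is a bounded function. Then
\[
U'(u)\,\pa_l(\sigma e_k)=\pa_l\big(\Sigma(u)e_k\big)+\big(U'(u)\sigma-\Sigma(u)\big)\pa_le_k ,
\]
and the same holds for $S$. After integration by parts, the It\^o isometry gives
\[
\E|M_1(t\wedge\tau)|^2\le Ct,\qquad\E\|M_2(t\wedge\tau)\|_{L^2(B')}^2\le C\,\E\int_0^{t\wedge\tau}\min\{g^2,\eta^{-2}\}\dd s .
\]

Now $S(v)\le S(u^0_\eta)+C(u_\eta^0-v)_+$ and $\|v(t)-v_\eta(t)\|_{L^2(B')}\le C\eta g(t)$. For $\eta=\eta_j$, we obtain
\begin{equation}\label{eq:gap}
\Gamma_j(u^0)\le C\Big(\eta_jg(t)+\frac1{\eta_j}\int_0^tg\dd s+|M_1(t)|+\|M_2(t)\|_{L^2(B')}\Big).
\end{equation}
Let $t_j=\eta_j^2$ and $d_j=\E\int_{t_{j+1}\wedge\tau}^{t_j\wedge\tau}g^2\dd s$, so that $\sum_jd_j\le1$. For large $j$ we have $\mathbb P(\tau\ge t_j)\ge\frac12$. We integrate \eqref{eq:gap} over this event and average over $t\in(t_j/2,t_j)$.

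Split the time integrals at $t_{j+1}$ and use the Cauchy--Schwarz inequality. The interval $(0,t_{j+1})$ contributes at most $C\eta_{j+1}/\eta_j\le C/j$. The rest contributes at most $C(\sqrt{d_j}+\eta_j)$. Thus $\Gamma_j(u^0)\le C(1/j+\sqrt{d_j})$, and the right-hand side is square summable.
\end{proof}

\begin{lemma}\label{lem:upgrade}
If $F_l\simeq F_1$ in $\dom$ for all $l$, then every renormalized martingale solution satisfies $\E\int_0^T\!\int_B|\na u|^2/u^2\dd t<\infty$.
\end{lemma}

\begin{proof}
Write $F=F_1$. For $s,\delta\in(0,1)$, let $\ell(x)=sF(x)+\delta$. We use \eqref{eq:ito} with $\phi=1$ and the $x$-dependent function $\ell\,\Phi(u/\ell)-A\,\Phi(u/A)$, where $A$ is large. This function is admissible for each value of $\ell$. Its Bernstein polynomials in $\ell$ are finite sums of products of Lipschitz functions of $x$ and admissible functions of $u$. They converge together with the required derivatives, so \eqref{eq:ito} extends to it.

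We take the expectation and let $A\to\infty$. The terms containing $A$ vanish in the limit, by the conservation of mass and because $|\mathfrak r|\le Cu(|\na u|^2+u)$ for $u\ge1$. With $\zeta'=\zeta'(u/\ell)$, we are left with
\[
\E\iint\zeta'\Big(\frac{\mathfrak r}\ell+\frac u{\ell^2}\na\ell\cdot J\Big)\le C(s+\delta).
\]
Let $G=\sqrt F\,|\na u|/u$. Where $\zeta'\ne0$, we have $u\simeq\ell$, $|\na\ell|\le Cs\sqrt F$ and $|J|\le C(|\na u|+\sqrt F(1+G))$. There, \eqref{eq:r} gives
\[
\frac{\mathfrak r}\ell+\frac u{\ell^2}\na\ell\cdot J\ge cG^2-C(1+G)-CsG^2-C\frac{\delta|\na P|^2}{(\delta+P)^2}.
\]
For $s\le s_0$ with $s_0$ small, it follows that $\E\iint\zeta'G^2\le C\big(\E\iint\zeta'+s+\delta+\cE(\delta)\big)$. We let $\delta\to0$, using Definition \ref{def:sol}(i), and integrate over $(0,s_0)$ against $\mathrm ds/s$. The integral $\int_0^{s_0}\zeta'(u/(sF))\,\mathrm ds/s$ is at most $1$, and it is at least $\frac12$ if $0<u\le s_0F$. Hence $G\one_{\{u\le s_0F\}}\in L^2(\Omega\times Q_T)$. The claim follows because $F$ is bounded below on $B$.
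\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
A solution in the sense of \cite{Hub25} has $\na u/u\in L^2(B\times(0,T))$ a.s., and its flux \eqref{eq:hflux} divided by $1+u$ is square integrable. It therefore satisfies the hypotheses of Proposition \ref{prop:nec}. In case (b), the same is true of a renormalized solution, by Lemma \ref{lem:upgrade} and Definition \ref{def:sol}(ii).

It remains to show that $\mathcal U=\{\mathcal N=\infty\}$ is a dense $G_\delta$ subset of the complete metric space $C(\overline\dom;[b,2b])$. Each $\Gamma_j$ is continuous, so the sets $\{\mathcal N>m\}$ are open. Any nonempty open set contains the functions $w^k=w+a\cos(kx_1)$, $k\ge1$, for some $w$ with values in $(b,2b)$ and some $a>0$. As $S$ is quadratic on $[b,2b]$,
\[
\lim_{k\to\infty}\Gamma_j(w^k)=\Gamma_j(w)+\frac{a^2}4,\qquad\lim_{j\to\infty}\Gamma_j(w)=0 .
\]
By Fatou's lemma, $\mathcal N(w^k)\to\infty$. Thus each set $\{\mathcal N>m\}$ is dense, and Baire's theorem applies.
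\end{proof}

\section{Conclusion and outlook}\label{sec:out}

Under the hypotheses of Theorems \ref{thm:ex}(b) and \ref{thm:non}(b), and for $\lambda\in[0,1]$, system \eqref{eq:skt} has a renormalized martingale solution for every initial datum satisfying (A2) if and only if $\lambda\ge\frac12$. The obstruction of \cite{Hub25} at $\lambda=\frac12$ can thus be overcome by changing the entropy, while below $\frac12$ it belongs to the equation. The following questions are not settled here.
\begin{itemize}
\item \emph{Non-transitive interactions.} For $n\ge3$ and $\lambda=\frac12$, we need (A5). The bounds on $\cD$ and the tightness hold without it, but Lemmas \ref{lem:one} and \ref{lem:layer} use that interacting species have comparable $p_j$.
\item \emph{Small populations.} The existence results still require $1/N$ to be small.
\item \emph{The singular flux.} At $\lambda=\frac12$ we do not know whether $J_i$ is integrable, that is, whether the principal value in Definition \ref{def:sol}(ii) is needed. Uniqueness is not addressed.
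\item \emph{Other data for $\lambda<\frac12$.} The data in Theorem \ref{thm:non} contain one species only. We do not know whether nonexistence is generic when all species are present.
\end{itemize}

\appendix
\section{Proofs of technical lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:disc}]
Let $(x_\alpha)$ be a maximal $\eta$-separated subset of $\dom$. Normalizing the functions $(2-|x-x_\alpha|/\eta)_+$ gives a partition of unity $(\chi_\alpha)$ on $\dom$ with bounded overlap and $|\na\chi_\alpha|\le C/\eta$. Since $\dom$ is Lipschitz, $c_\alpha:=\int\chi_\alpha\ge c\eta^d$. Write $f_\alpha=c_\alpha^{-1}\int\chi_\alpha f$ and set
\[
\cS_\eta(z)=\sum_\alpha c_\alpha\phi(x_\alpha)S(z_\alpha).
\]
Then
\[
\psi_\eta=\sum_\alpha\chi_\alpha\phi(x_\alpha)S'(z_\alpha),\qquad D^2\cS_\eta(z)[f,g]=\sum_\alpha c_\alpha\phi(x_\alpha)S''(z_\alpha)[f_\alpha,g_\alpha].
\]
For $f\in L^1$ we have $\sum_\alpha\int\chi_\alpha|f-f_\alpha|\to0$, by density of the uniformly continuous functions. This gives (a), and the convergence in (b) for bounded $f$ and $g$.

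Since $z\ge0$, we have $|z|_\alpha\le\sqrt n\,|z_\alpha|$. So whenever $S''(z_\alpha)\ne0$, the Cauchy--Schwarz inequality gives $|f_\alpha|^2\le C\big(|f|^2/(1+|z|)\big)_\alpha$. This proves the bound in (b), and the convergence follows by density.

For (c), extend $z$ to $H^1(\R^d)$ and let $o_\alpha^2=\eta^{2-d}\int_{B(x_\alpha,5\eta)}|\na z|^2$. The sets $B_\alpha=B(x_\alpha,\eta)\cap\dom$ cover $\dom$. If $\chi_\beta$ does not vanish on $B_\alpha$, the Poincar\'e inequality gives
\[
|z_\beta-z_\alpha|\le Co_\alpha,\qquad\int_{B_\alpha}|z-z_\beta|^2\le C\eta^do_\alpha^2 .
\]
As $\sum_\beta\na\chi_\beta=0$, we get $|\na\psi_\eta|\le C(1+\eta^{-1}\min\{1,o_\alpha\})$ on $B_\alpha$. Moreover, $\psi_\eta$ vanishes on $B_\alpha$ unless one of these $z_\beta$ lies in $\operatorname{supp}S$. Hence
\[
\int_{B_\alpha}(1+|z|)^2|\na\psi_\eta|^2\le C\eta^d(1+o_\alpha^2)\big(1+\eta^{-2}\min\{1,o_\alpha^2\}\big)\le C\eta^d\big(1+\eta^{-2}o_\alpha^2\big).
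\]
Summing over $\alpha$ gives the bound in (c). By (a), $\na\psi_\eta\rightharpoonup\na(\phi S'(z))$ in $L^2$. Testing with bounded functions identifies the weak limit of $(1+|z|)\na\psi_\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vac}]
\emph{Step 1: a Caccioppoli inequality.} Let $s_l=\sqrt{\vartheta F_{il}}\in H^1(\dom)$. Let $\rho_\eta$ be an even mollifier, $\theta_\eta=\rho_\eta*\theta$, and $0\le\xi\in C_c^\infty(\dom)$. Taking $\phi=\rho_\eta*(\xi^2\theta_\eta)$ in \eqref{eq:ell} gives
\[
\sum_l\int\big(s_l^2\pa_l\theta_\eta+R_l\big)\,\pa_l(\xi^2\theta_\eta)=0,
\]
with the commutator
\[
R_l(x)=\int\theta(y)\Big[\big(s_l^2(y)-s_l^2(x)\big)\pa_l\rho_\eta(x-y)-\pa_l(s_l^2)(y)\,\rho_\eta(x-y)\Big]\dd y .
\]
Define $G_l\ge0$ by
\[
G_l(x)^2=\eta^{-d}\int_{B(x,\eta)}\Big(|\na s_l(y)|^2+\frac{|s_l(y)-s_l(x)|^2}{\eta^2}\Big)\dd y .
\]
It is bounded in $L^2(\operatorname{supp}\xi)$ as $\eta\to0$. Writing $s_l(y)=s_l(x)+(s_l(y)-s_l(x))$, we find $|R_l|\le C(s_lG_l+\eta G_l^2)$. Since $|\na\theta_\eta|\le C/\eta$,
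\[
\sum_l\int\xi^2s_l^2|\pa_l\theta_\eta|^2\le C\sum_l\int_{\operatorname{supp}\xi}\Big(\xi s_l|\pa_l\theta_\eta|(s_l+G_l)+s_lG_l+G_l^2\Big).
\]
By Young's inequality, the left-hand side is bounded as $\eta\to0$. Thus $\pa_l\theta\in L^2_{\rm loc}(\dom_l)$, where $\dom_l=\{x\in\dom:F_{il}(x)>0\}$. On almost every line parallel to the $l$th axis, $\theta$ is therefore locally absolutely continuous in $\dom_l$. As it takes only two values, it is constant on each component of the intersection of the line with $\dom_l$. In particular, $\pa_l\theta=0$ in $\dom_l$.

\emph{Step 2: integration along lines.} By density, we may assume $\psi\in C^1(\overline\dom)$. The function $\psi F'_{il}$ is continuous on $\overline\dom$, lies in $H^1(\dom)$, and vanishes wherever $F_{il}$ does. So its $l$th derivative vanishes a.e.\ outside $\dom_l$.

By the area formula and (A4), almost every line parallel to the $l$th axis meets $\pa\dom$ only at points where $\nu_l\ne0$ and $F_{il}=0$. On such a line, $\psi F'_{il}$ vanishes at both endpoints of each component of $\dom_l$. The integral of $(1-\theta)\pa_l(\psi F'_{il})$ over each component is then zero, and Fubini's theorem gives the claim.
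\end{proof}

\end{document}
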